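\documentclass[nofootinbib,onecolumn,pra,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\pj}[1]{|#1\rangle\langle#1|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{All layers of classicality are distinct beyond qubits}
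\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [T. Heinosaari, Phys. Rev. A \textbf{93}, 042118 (2016)], pairs of quantum observables were sorted into five nested layers of classicality: broadcastable, one-side broadcastable, mutually nondisturbing, nondisturbing and compatible pairs. For qubits the three middle layers coincide. Here we treat an arbitrary finite dimension $d$. We show that: (i) the five layers are all different for every $d\geq3$, already for two outcomes, so that mutual nondisturbance does not imply one-side broadcastability, (ii) nondisturbance and mutual nondisturbance have a degree, which takes every value in $[0,1]$ when $d\geq3$, (iii) in every dimension compatibility is the only convex layer, and for $d\geq7$ and three or more outcomes even the five convex hulls are different, (iv) for individually broadcastable observables, each middle layer is equivalent to a compatibility condition involving norm-1 observables. Finally, we characterize the four layers stronger than compatibility for arbitrary qutrit observables. These results answer several questions raised in [A. Mitra, arXiv:2101.05752].
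\end{abstract}

\maketitle

\section{Introduction}

Two quantum observables are compatible when a single device produces the statistics of both, and neither Bell nonlocality nor steering can be observed with compatible observables \cite{review}. Compatibility does not say how the device works. Asking that it measure one observable after the other leads to nondisturbance \cite{HW}, which underlies tests of macrorealism \cite{UVB}. Asking that it first turn the system into two systems leads to a version of broadcasting \cite{Barnum} for observables, which is tied to contextuality \cite{Jokinen}. Heinosaari \cite{Hei} arranged these requirements into five layers of classicality. In increasing order of size, they consist of the (1) broadcastable, (2) one-side broadcastable, (3) mutually nondisturbing, (4) nondisturbing and (5) compatible pairs.

Ref.~\cite{Hei} proves the four inclusions and shows that for qubits the layers (2), (3) and (4) all reduce to mutual commutativity. Examples separating (1) from (2) are given in Ref.~\cite{Hei}, and examples separating (3), (4) and (5) in Ref.~\cite{HW}. Mitra \cite{Mitra} showed that noise cannot move a pair into (1) or (2), that the layers (1)--(4) are not convex for qubits, and that certain concatenation relations between broadcasting channels are sufficient for membership in a layer. That work leaves open the effect of noise on (3) and (4), the geometry in higher dimensions, and the characterization of nondisturbance beyond qubits. Since then, Heinosaari, Jen\v{c}ov\'a and Pl\'avala \cite{HJP} have characterized layer (1) in every finite dimension and have shown that layer (2) contains noncommuting pairs. Cobucci \emph{et al.} \cite{Cobucci} have compared mixtures of jointly diagonalizable pairs with mixtures of nondisturbing pairs. To our knowledge, it has not been decided in any dimension whether (2) and (3) differ, and none of the middle layers has been characterized for qutrits.

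In this paper we answer three questions: (i) in which dimensions are the five layers distinct? (ii) can the differences between them be removed by noise or by mixing? (iii) what replaces commutativity for qutrits? The main result is that (2) and (3) differ in every dimension $d\geq3$, and that for $d\geq7$ they differ even at an extreme point of the set of compatible pairs.

Section \ref{sec:prelim} fixes the notation and states the known results that we use. Section \ref{sec:main} contains our results. In subsection \ref{sec:phys} we compute the degree of nondisturbance for a family of pairs and separate (2) from (3). In subsection \ref{sec:geom} we prove nonconvexity in all dimensions and separate the convex hulls. In subsection \ref{sec:rel} we give necessary and sufficient conditions for the layers, first for individually broadcastable observables and then for all qutrit observables. Section \ref{sec:conc} lists what remains open.

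\section{Preliminaries}\label{sec:prelim}

\subsection{Observables and Compatibility}

The Hilbert space $\cH$ has finite dimension $d\geq2$, and $\cL(\cH)$ is the space of operators on it. An observable $A$ with finite outcome set $X$ is a family of positive operators $A(x)$, called effects, with $\sum_xA(x)=\Id$. We write $\cO^d_{XY}$ for the set of pairs $(A,B)$ with outcome sets $X$ and $Y$, and always assume $|X|,|Y|\geq2$. A binary observable has outcomes $1,0$ and is specified by its effect $A(1)$.

A pair is compatible, written $A\sim B$, if it has a joint observable, that is, an observable $G$ with $\sum_yG(x,y)=A(x)$ and $\sum_xG(x,y)=B(y)$. Every joint observable satisfies
\begin{equation}\label{eq:range}
\ran G(x,y)\subseteq\ran A(x)\cap\ran B(y).
\end{equation}
A block diagonal pair is compatible iff each of its blocks is. We say that $A$ and $B$ commute if $[A(x),B(y)]=0$ for all $x,y$.

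An observable $H$ is \emph{norm-1} if all its effects have norm one. There are then orthonormal vectors $\psi_\lambda$ with $H(\lambda)\psi_\mu=\delta_{\lambda\mu}\psi_\mu$. Such an $H$ is a \emph{norm-1 parent} of $B$ if $B(y)=\sum_\lambda p(y|\lambda)H(\lambda)$ for some conditional probabilities $p(y|\lambda)$.

Let $\spn B$ be the linear span of the effects of $B$, and $\dim B$ its dimension.

\begin{definition}
If $\dim B=2$, then $\spn B$ contains a Hermitian operator $b$ with smallest eigenvalue $0$ and largest eigenvalue $1$, unique up to $b\leftrightarrow\Id-b$. The binary observable $\hat B$ with $\hat B(1)=b$ is called the sharpening of $B$.
\end{definition}

Let $\beta_1,\beta_0$ be unit eigenvectors of $b$ for the eigenvalues $1,0$. Then $B(y)=\sum_j\braket{\beta_j|B(y)|\beta_j}\hat B(j)$, so $\hat B$ is a norm-1 parent of $B$.

\subsection{Quantum Channels and Instruments}

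A channel $\Theta$ is a completely positive trace preserving map, and $\Theta^*$ is its dual. An instrument is a family of completely positive maps $\cI_x:\cL(\cH)\to\cL(\cH)$ whose sum, the total channel, is trace preserving. It implements $A$ if $\cI_x^*(\Id)=A(x)$ for all $x$. A broadcasting channel is a channel from $\cL(\cH)$ to $\cL(\cH\otimes\cH)$.

\subsection{Layers of Classicality}

\begin{definition}[Ref.~\cite{Hei}]
A broadcasting channel $\Lambda$ broadcasts $A$ if $\Lambda^*(A(x)\otimes\Id)=\Lambda^*(\Id\otimes A(x))=A(x)$ for all $x$. We write $A\to B$ if some instrument implements $A$ and its total channel $\Theta$ satisfies $\Theta^*(B(y))=B(y)$ for all $y$. The pair $(A,B)$ is
\begin{enumerate}
\item broadcastable if one channel broadcasts both observables,
\item one-side broadcastable if some broadcasting channel $\Lambda$ satisfies $\Lambda^*(A(x)\otimes\Id)=A(x)$ and $\Lambda^*(\Id\otimes B(y))=B(y)$ for all $x,y$,
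\item mutually nondisturbing if $A\to B$ and $B\to A$,
\item nondisturbing if $A\to B$ or $B\to A$.
\end{enumerate}
\end{definition}

The corresponding subsets of $\cO^d_{XY}$ and the set of compatible pairs satisfy \cite{Hei}
\begin{equation}\label{eq:chain}
\cO_{\rm broad}\subseteq\cO_{\text{1-side}}\subseteq\cO_{\rm mut}\subseteq\cO_{\rm nondist}\subseteq\cO_{\rm comp}.
\end{equation}
Adding outcomes with zero effects changes neither the layers that contain a pair nor its extremality in $\cO_{\rm comp}$. A separating example for small outcome sets is therefore also one for all larger outcome sets.

We use the following known results.

\begin{proposition}[Heinosaari and Wolf \cite{HW}]\label{prop:HW}
(a) If $A\sim B$ and $B(y)$ is a projection, then $B(y)$ commutes with every $A(x)$.
(b) If $A$ and $B$ commute, then $A\to B$. For $d=2$ the converse holds.
(c) Let the channel $\Theta$ have an invariant state of full rank. Then the fixed points of $\Theta^*$ form a $*$-algebra. If $\Theta$ is the total channel of an instrument realizing $A\to B$, then $A$ and $B$ commute.
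\end{proposition}

\begin{proposition}[Heinosaari, Jen\v{c}ov\'a and Pl\'avala \cite{HJP}, see also \cite{Jokinen}]\label{prop:HJP}
(a) A set of observables can be broadcast by one channel iff its members have a common norm-1 parent.
(b) If $A$ and $B$ commute, then $(A,B)$ is one-side broadcastable.
\end{proposition}

\section{Main Results}\label{sec:main}

We begin with the behaviour of the layers under noise, continue with their geometry, and end with the relations among them.

\subsection{Physical properties of the layers of classicality}\label{sec:phys}

Our first lemma bounds the layers from both sides by compatibility conditions. Part (a) is the linearity argument of Refs.~\cite{HW,HJP}, and part (b) is the usual measure-and-prepare construction for norm-1 observables, used in the same references.

\begin{lemma}\label{lem:basic}
(a) Let $A'$ and $B'$ be observables with effects in $\spn A$ and $\spn B$, respectively. If $A\to B$, then $A\sim B'$. If $(A,B)$ is one-side broadcastable, then $A'\sim B'$.

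(b) If $A$ is compatible with a norm-1 parent of $B$, then $A\to B$. If a norm-1 parent of $A$ is compatible with a norm-1 parent of $B$, then $(A,B)$ is one-side broadcastable.
\end{lemma}

\begin{proof}
(a) The fixed point conditions extend to the spans by linearity. Hence $\cI_x^*(B'(y))$, respectively $\Lambda^*(A'(x)\otimes B'(y))$, is a joint observable.

(b) Let $G$ be the joint observable given by the hypothesis. Let $\psi_\lambda$ be the vectors associated with the parent of $B$ and, in the second case, $\phi_\kappa$ those associated with the parent of $A$. Take, respectively,
\begin{equation}
\cI_x(\rho)=\sum_\lambda\tr[\rho G(x,\lambda)]\pj{\psi_\lambda},\qquad
\Lambda(\rho)=\sum_{\kappa,\lambda}\tr[\rho G(\kappa,\lambda)]\pj{\phi_\kappa}\otimes\pj{\psi_\lambda}.
\end{equation}
The instrument implements $A$. Both constructions preserve the statistics of the parents, and hence of their post-processings.
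\end{proof}

For two-dimensional spans the two bounds meet, because the sharpening is a norm-1 parent that lies in the span.

\begin{corollary}\label{cor:binary}
Let $\dim B=2$. Then $A\to B$ iff $A\sim\hat B$, and in that case
\begin{equation}\label{eq:corner}
\braket{\beta_1|A(x)|\beta_0}=0\quad\text{for all }x.
\end{equation}
If also $\dim A=2$, then $(A,B)$ is one-side broadcastable iff $\hat A\sim\hat B$.
\end{corollary}

\begin{proof}
Only Eq.~\eqref{eq:corner} needs an argument. If $G$ is a joint observable of $A$ and $\hat B$, then $G(x,1)\leq b$ annihilates $\beta_0$ and $G(x,0)\leq\Id-b$ annihilates $\beta_1$.
\end{proof}

Thus mutual nondisturbance allows us to sharpen either observable without losing compatibility, while one-side broadcastability allows us to sharpen both. We now show that these conditions are different.

\begin{definition}[Ref.~\cite{Mitra}]
For $p\in(0,1]$, the unsharp version of $A$ is $A_p(x)=pA(x)+(1-p)\Id/|X|$. The degree of a layer at $(A,B)$ is the supremum of those $p$ for which $(A_p,B_p)$ lies in the layer. We set it to $0$ if there is no such $p$.
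\end{definition}

The degrees of the two broadcasting layers are always $0$ or $1$ \cite{Mitra}. By Proposition \ref{prop:HW}(b), the same holds for the two nondisturbance layers when $d=2$. It fails in every higher dimension.

\begin{theorem}[Degree of nondisturbance]\label{th:degree}
Let $d\geq3$ and $0<s\leq1$. On $\C^2\oplus\C^{d-2}$ consider the binary observables
\begin{equation}
A(1)=s\pj{0}\oplus\Id,\qquad B(1)=s\pj{+}\oplus\Id,
\end{equation}
where $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$, and put
\begin{equation}
p_s=\sqrt{\frac{1-s}{s^2+(1-s)^3}}.
\end{equation}
For all $p,q\in(0,1]$:
\begin{enumerate}
\item $A_p\to B_q$ iff $p\leq p_s$, and $B_q\to A_p$ iff $q\leq p_s$;
\item $(A_p,B_q)$ is one-side broadcastable iff $s\leq2-\sqrt2$.
\end{enumerate}
In particular, the degrees of nondisturbance and of mutual nondisturbance at $(A,B)$ both equal $\min\{1,p_s\}$, and they take every value in $[0,1]$ as $s$ varies.
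\end{theorem}

\begin{proof}
The sharpenings of $A_p$ and $B_q$ are $A$ and $B$. By Corollary \ref{cor:binary}, $A_p\to B_q$ iff $A_p\sim B$. All effects are scalar on $\C^{d-2}$, so only the qubit block matters. There the effects of $A_p$ are
\begin{equation}
E_1=m\Id+\delta\sigma_z,\qquad E_0=(1-m)\Id-\delta\sigma_z,\qquad m=\frac{1-p(1-s)}{2},\quad\delta=\frac{ps}{2},
\end{equation}
with $0<m<1$. By Eq.~\eqref{eq:range}, a joint observable must have the form $G(i,1)=\gamma_i\pj{+}$, $G(i,0)=E_i-\gamma_i\pj{+}$, where $\gamma_i\geq0$ and $\gamma_0+\gamma_1=s$. Writing $G(i,0)$ in the basis $\ket{\pm}$ shows that these two operators are positive iff $\gamma_1\leq m-\delta^2/m$ and $\gamma_0\leq1-m-\delta^2/(1-m)$. Both bounds are nonnegative. Hence $A_p\sim B$ iff
\begin{equation}
s\leq1-\frac{\delta^2}{m(1-m)}=1-\frac{p^2s^2}{1-p^2(1-s)^2},
\end{equation}
which rearranges to $p\leq p_s$. The Hadamard unitary on the qubit block exchanges $A$ and $B$, and this gives the second half of the first claim.

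By Corollary \ref{cor:binary}, $(A_p,B_q)$ is one-side broadcastable iff $A\sim B$, that is, iff $p_s\geq1$. This reads $s^2-4s+2\geq0$, or $s\leq2-\sqrt2$. Finally, $p_s$ is continuous, equals $1$ at $s=2-\sqrt2$ and equals $0$ at $s=1$.
\end{proof}

\begin{corollary}\label{cor:sep}
For every $d\geq3$ there are mutually nondisturbing binary observables that are not one-side broadcastable.
\end{corollary}

\begin{proof}
Take $2-\sqrt2<s<1$ and $0<p=q\leq p_s$.
\end{proof}

\begin{example}
For $s=2/3$ we have $p_s=3/\sqrt{13}>4/5$. The choice $p=q=4/5$ gives the qutrit effects
\begin{equation}
\frac1{30}\begin{pmatrix}19&0&0\\0&3&0\\0&0&27\end{pmatrix},\qquad
\frac1{30}\begin{pmatrix}11&8&0\\8&11&0\\0&0&27\end{pmatrix}.
\end{equation}
Each of the two binary observables can be measured without disturbing the other, but the pair is not one-side broadcastable.
\end{example}

\subsection{Geometric properties of the layers of classicality}\label{sec:geom}

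Ref.~\cite{Mitra} asks whether the layers are closed and whether their nonconvexity persists for $d>2$. Both answers are positive. The zero volume of $\cO_{\rm broad}$ was noted in Ref.~\cite{Jokinen}, and the fact that smeared noncommuting projections disturb each other in Ref.~\cite{HW}.

\begin{proposition}\label{prop:geom}
For all $d$, $X$ and $Y$, the five layers are compact. The four layers stronger than compatibility are not convex and have zero volume in $\cO^d_{XY}$.
\end{proposition}

\begin{proof}
Each layer is defined by the existence of channels, instruments or joint observables that satisfy closed conditions. These objects range over compact sets, so the layers are compact.

Let $P,Q$ be noncommuting projections. The binary pairs with $(A(1),B(1))=(P,0)$ and $(0,Q)$ are broadcastable by Proposition \ref{prop:HJP}(a). Their midpoint $(P/2,Q/2)$ has the sharpenings $P$ and $Q$. By Corollary \ref{cor:binary} and Proposition \ref{prop:HW}(a), it lies outside $\cO_{\rm nondist}$.

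Fix $y_0\in Y$. For almost every $B$, the effect $B(y_0)$ is not scalar. If $A\to B$, then $A$ does not disturb the binary observable with effect $B(y_0)$ either. Equation \eqref{eq:corner} then confines $A$ to a proper affine subspace. Fubini's theorem, applied to both orders of the pair, shows that $\cO_{\rm nondist}$ has zero volume.
\end{proof}

Since the layers are not convex, their differences might disappear once mixing is allowed, and no linear witness could then detect them. An extreme point of $\cO_{\rm comp}$ that lies outside a layer also lies outside its convex hull, so we look for separating examples among the extreme points. We use a standard test (compare Refs.~\cite{DLP,GT}).

\begin{lemma}\label{lem:extreme}
Let $G$ be the only joint observable of $(A,B)$. Suppose that Hermitian operators $D(x,y)$ satisfying
\begin{equation}\label{eq:pert}
\ran D(x,y)\subseteq\ran G(x,y),\qquad\sum_{x,y}D(x,y)=0
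\end{equation}
must all vanish. Then $(A,B)$ is an extreme point of $\cO_{\rm comp}$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be the midpoint of two compatible pairs with joint observables $G'$ and $G''$. Then $G=(G'+G'')/2$, so $D=G'-G$ satisfies Eq.~\eqref{eq:pert}. Hence $G'=G''=G$.
\end{proof}

Let $\omega=e^{2\pi i/3}$. The qubit trine observable is
\begin{equation}
T(k)=\pj{\tau_k},\qquad\tau_k=\frac{\omega^k\ket0+\omega^{2k}\ket1}{\sqrt3},\qquad k\in\mathbb Z_3.
\end{equation}
Its effects have norm $2/3$, and no two of them commute. Up to a factor, $\sum_k\tau_k=0$ is the only linear relation among the $\tau_k$. We also need the following observation.

\begin{itemize}
\item[$(*)$] If $u_0,u_1,u_2$ are pairwise linearly independent, and so are $w_0,w_1,w_2$, then the three operators $\kb{u_k}{w_k}$ are linearly independent.
\end{itemize}
Indeed, a combination of two of them with nonzero coefficients has rank two.

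\begin{theorem}\label{th:three}
Let $d\geq3$. For $\epsilon,\epsilon'\in\{0,1\}$, the binary observables
\begin{equation}
A(1)=T(1)\oplus\epsilon\Id,\qquad B(1)=T(2)\oplus\epsilon'\Id
\end{equation}
on $\C^2\oplus\C^{d-2}$ form an extreme point of $\cO_{\rm comp}$. This point lies
\begin{itemize}
\item[(a)] in $\cO_{\rm comp}\setminus\cO_{\rm nondist}$ for $(\epsilon,\epsilon')=(0,0)$,
\item[(b)] in $\cO_{\rm nondist}\setminus\cO_{\rm mut}$ for $(\epsilon,\epsilon')=(0,1)$,
\item[(c)] in $\cO_{\text{\rm 1-side}}\setminus\cO_{\rm broad}$ for $(\epsilon,\epsilon')=(1,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Define $G(1,1),G(1,0),G(0,1),G(0,0)$ to be $0,T(1),T(2),T(0)$ on the qubit block, and add the identity of $\C^{d-2}$ to $G(\epsilon,\epsilon')$. This is a joint observable. Any joint observable $G'$ of a binary pair is determined by $G'(1,1)$. By Eq.~\eqref{eq:range}, this effect is supported in $\C^{d-2}$ and vanishes unless $\epsilon=\epsilon'=1$. In the latter case the other three effects vanish on $\C^{d-2}$, so $G'(1,1)=0\oplus\Id$. Thus $G'=G$.

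In Eq.~\eqref{eq:pert}, only $D(\epsilon,\epsilon')$ can have entries outside the qubit block, so these entries vanish. What remains is a linear relation among the $T(k)$, which is trivial by $(*)$. Lemma \ref{lem:extreme} gives extremality.

If $\epsilon=0$, then $\hat A(1)$ is the projection onto $\C\tau_1$, which does not commute with $B(1)$, so $B\not\to A$. If $\epsilon=1$, then $\hat A=A$, so $B\to A$. The same holds with the roles exchanged. Corollary \ref{cor:binary} now gives (a), (b) and the one-side broadcastability in (c).

Suppose that the pair in (c) had a common norm-1 parent $H$, with post-processings $p$ and $q$. Uniqueness would give $G(x,y)=\sum_\lambda p(x|\lambda)q(y|\lambda)H(\lambda)$. Since $G(1,0)=T(1)\oplus0$ has rank one, some $H(\lambda)$ would be the projection onto $\C\tau_1$. As $H\sim B$, this projection would commute with $B(1)$, which is false.
\end{proof}

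Ref.~\cite{Cobucci} contrasts mixtures of nondisturbing pairs with compatible pairs, which is the subject of part (a). It also gives, for $d\geq5$, nondisturbing pairs that are not mixtures of jointly diagonalizable pairs. Parts (b) and (c) give such pairs for every $d\geq3$.

The remaining inclusion needs a different idea, because the pairs of Corollary \ref{cor:sep} are noisy and hence not extreme. We use a $3\times3$ array of vectors in which each row and each column obeys the linear relation of the trine up to phases. The phases can be absorbed for all rows or for all columns, which gives the two nondisturbing instruments. They cannot be absorbed for rows and columns at once, and this rules out a broadcasting channel.

On $\cK=\C^3$, with all indices in $\mathbb Z_3$, let
\begin{equation}
g_{xy}=\frac{\omega^{y(x+1)}\ket{x+1}-\omega^{y(x+2)}\ket{x+2}}{\sqrt6},\qquad f_y=\frac1{\sqrt3}\sum_k\omega^{yk}\ket k.
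\end{equation}
Direct summation gives
\begin{equation}\label{eq:twist}
\sum_xg_{xy}=0,\qquad\sum_y\omega^{-xy}g_{xy}=0,
\end{equation}
and
\begin{equation}
A_\cK(x):=\sum_y\pj{g_{xy}}=\frac{\Id-\pj{x}}2,\qquad
B_\cK(y):=\sum_x\pj{g_{xy}}=\frac{\Id-\pj{f_y}}2.
\end{equation}
The ranges of $A_\cK(x)$ and $B_\cK(y)$ are two different planes, so they intersect in $\C g_{xy}$. Moreover $\|g_{xy}\|^2=1/3$, and the inner product of any two different $g_{xy}$ has modulus $1/6$. The vectors are therefore pairwise independent. The nine operators $\pj{g_{xy}}$ are linearly independent, because their Gram matrix has the entries $(1+3\delta_{jk})/36$. These operators form the Hesse symmetric informationally complete observable, and the extremality of $(A_\cK,B_\cK)$ itself is due to Carmeli, Cassinelli and Toigo \cite{CCT}.

\begin{theorem}\label{th:hesse}
Let $d\geq7$ and $\cH=\cQ_A\oplus\cQ_B\oplus\cK\oplus\cR$, where $\cQ_A$ and $\cQ_B$ are qubits and $\dim\cR=d-7$. The three-outcome observables
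\begin{align}
A(x)&=T(x)\oplus\delta_{x0}\Id\oplus A_\cK(x)\oplus\delta_{x0}\Id,\\
B(y)&=\delta_{y0}\Id\oplus T(y)\oplus B_\cK(y)\oplus\delta_{y0}\Id
\end{align}
form an extreme point of $\cO_{\rm comp}$ that is mutually nondisturbing but not one-side broadcastable.
\end{theorem}

\begin{proof}
Write $\tau_k^A$ and $\tau_k^B$ for the trine vectors in $\cQ_A$ and $\cQ_B$.

\emph{Extremality.} A joint observable is
\begin{equation}
G(x,y)=\delta_{y0}T(x)\oplus\delta_{x0}T(y)\oplus\pj{g_{xy}}\oplus\delta_{x0}\delta_{y0}\Id,
\end{equation}
and it satisfies Eq.~\eqref{eq:range} with equality. We examine Eq.~\eqref{eq:pert} block by block. Only $D(0,0)$ contributes to the $(\cQ_A,\cQ_B)$ block and to the blocks involving $\cR$, so these blocks vanish. The $(\cK,\cK)$ block is a linear relation among the nine operators $\pj{g_{xy}}$. The $(\cQ_A,\cQ_A)$ and $(\cK,\cQ_A)$ blocks are linear relations among the $T(x)$ and among the $\kb{g_{x0}}{\tau^A_x}$. The $(\cQ_B,\cQ_B)$ and $(\cK,\cQ_B)$ blocks are linear relations among the $T(y)$ and among the $\kb{g_{0y}}{\tau^B_y}$. All five relations are trivial, the last four by $(*)$. Hence $D=0$.

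If $G'$ is any joint observable, then $G'-G$ satisfies Eq.~\eqref{eq:pert} by Eq.~\eqref{eq:range}. So $G$ is unique, and Lemma \ref{lem:extreme} applies. For the same reason, $\pj{g_{xy}}$ is the only joint observable of $(A_\cK,B_\cK)$.

\emph{Mutual nondisturbance.} By the first relation in Eq.~\eqref{eq:twist}, there are operators $M_y:\cK\to\cQ_A$ with $M_y^\dagger\tau^A_x=g_{xy}$ for all $x$. Then $M_y^\dagger T(x)M_y=\pj{g_{xy}}$, so
\begin{equation}\label{eq:M}
M_y^\dagger M_y=B_\cK(y),\qquad\sum_yM_y^\dagger T(x)M_y=A_\cK(x).
\end{equation}
Extend $M_y$ by zero to $\cH$, and fix a unit vector $z\in\cQ_B$. Assign to the outcome $y$ the Kraus operators $M_y$ and $\kb{z}{\tau^B_y}$, and assign to the outcome $0$ in addition the projection onto $\cQ_A\oplus\cR$. By Eq.~\eqref{eq:M}, this instrument implements $B$, and its total channel $\Theta_A$ satisfies $\Theta_A^*(A(x))=A(x)$. Thus $B\to A$.

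By the second relation in Eq.~\eqref{eq:twist}, there are operators $N_x:\cK\to\cQ_B$ with $N_x^\dagger\tau^B_y=\omega^{-xy}g_{xy}$. The same construction gives $A\to B$, with a total channel $\Theta_B$. All outputs of $\Theta_A$ and $\Theta_B$ are supported in $\cK^\perp$.

\emph{No one-side broadcasting.} Suppose that $\Lambda$ one-side broadcasts $(A,B)$. Then so does $(\Theta_A\otimes\Theta_B)\circ\Lambda$. Restrict the input of this channel to $\cK$, and let $V_i:\cK\to\cK^\perp\otimes\cK^\perp$ be Kraus operators of the restriction. The left side of the next equation is a joint observable of $(A_\cK,B_\cK)$, so uniqueness gives
\begin{equation}\label{eq:V}
\sum_iV_i^\dagger\big(A(x)\otimes B(y)\big)V_i=\pj{g_{xy}}.
\end{equation}
Fix $i$. Since $\pj{\tau^A_x}\otimes\pj{\tau^B_y}\leq A(x)\otimes B(y)$, there are numbers $c_{xy}$ with
\begin{equation}
V_i^\dagger(\tau^A_x\otimes\tau^B_y)=c_{xy}\,g_{xy}.
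\end{equation}
The left side sums to zero over $x$, and also over $y$. Three pairwise independent vectors obey at most one linear relation up to a factor. Comparing with Eq.~\eqref{eq:twist}, we find that $c_{xy}$ does not depend on $x$ and that $\omega^{xy}c_{xy}$ does not depend on $y$. Therefore
\begin{equation}
c_{11}=c_{01}=c_{00}=c_{10}=\omega c_{11},
\end{equation}
and so $V_i^\dagger(\tau^A_1\otimes\tau^B_1)=0$ for every $i$. On $\cK^\perp\otimes\cK^\perp$ we have $A(1)\otimes B(1)=\pj{\tau^A_1}\otimes\pj{\tau^B_1}$. The left side of Eq.~\eqref{eq:V} thus vanishes for $x=y=1$, while the right side does not.
\end{proof}

\begin{corollary}\label{cor:hull}
For $d\geq7$ and $|X|,|Y|\geq3$, the convex hulls of the five layers are all different. For each inclusion in Eq.~\eqref{eq:chain} there is an inequality
\begin{equation}
\sum_x\tr[F_xA(x)]+\sum_y\tr[F'_yB(y)]\leq c,
\end{equation}
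with Hermitian $F_x,F'_y$, that holds on the smaller layer and is violated in the larger one. For the three inclusions other than $\cO_{\text{\rm 1-side}}\subseteq\cO_{\rm mut}$, the conditions $d\geq3$ and $|X|,|Y|\geq2$ suffice.
\end{corollary}

\begin{proof}
Theorems \ref{th:three} and \ref{th:hesse} give a point of the larger layer outside the convex hull of the smaller one. This hull is compact by Proposition \ref{prop:geom}, so a hyperplane strictly separates the point from it.
\end{proof}

Table \ref{tab:summary} summarizes the properties obtained so far.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Layer & Convex & Degree in $(0,1)$ possible & Exceeds previous layer & Hull exceeds previous hull\\
\hline\hline
Broadcastable & no & no \cite{Mitra} & -- & --\\
One-side broadcastable & no & no \cite{Mitra} & $d\geq3$ & $d\geq3$\\
Mutually nondisturbing & no & iff $d\geq3$ & iff $d\geq3$ & $d\geq7$, three outcomes\\
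Nondisturbing & no & iff $d\geq3$ & iff $d\geq3$ & iff $d\geq3$\\
Compatible & yes & yes \cite{review} & $d\geq2$ \cite{HW} & $d\geq3$\\
\hline
\end{tabular}
\caption{Properties of the layers. The convexity column holds in every dimension. Conditions without ``iff'' are sufficient conditions. Two outcomes suffice unless stated otherwise.}
\label{tab:summary}
\end{table}

\subsection{Relations among the layers of classicality}\label{sec:rel}

We can now say exactly when the hierarchy is strict.

\begin{theorem}[Strict hierarchy]\label{th:strict}
For any outcome sets with $|X|,|Y|\geq2$, all four inclusions in Eq.~\eqref{eq:chain} are strict iff $d\geq3$.
\end{theorem}

\begin{proof}
For $d\geq3$, combine Corollary \ref{cor:sep} with Theorem \ref{th:three}. For $d=2$, the three middle layers coincide by Propositions \ref{prop:HW}(b) and \ref{prop:HJP}(b).
\end{proof}

Next we ask how to locate a given pair in the hierarchy. Suppose that $\Lambda_1$ broadcasts $A$ and $\Lambda_2$ broadcasts $B$. In Ref.~\cite{Mitra} it is shown that $A\to B$ if $\Lambda_1$ is obtained from $\Lambda_2$ by local channels, and that the pair is mutually nondisturbing if this holds in both directions. One direction already gives a stronger conclusion.

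\begin{proposition}\label{prop:concat}
Let $\Lambda_1$ broadcast $A$ and $\Lambda_2$ broadcast $B$. If $\Lambda_1=(\Sigma_1\otimes\Sigma_2)\circ\Lambda_2$ for channels $\Sigma_1,\Sigma_2$ on $\cL(\cH)$, then $(A,B)$ is one-side broadcastable.
\end{proposition}

\begin{proof}
The channel $(\Sigma_1\otimes\mathrm{id})\circ\Lambda_2$ has the same first marginal as $\Lambda_1$ and the same second marginal as $\Lambda_2$.
\end{proof}

These concatenation relations therefore never detect a pair in $\cO_{\rm nondist}\setminus\cO_{\text{1-side}}$. The next theorem replaces them by necessary and sufficient conditions. It applies, for example, whenever each observable is diagonal in a basis of its own.

\begin{theorem}[Individually broadcastable observables]\label{th:parents}
Let $B$ be broadcastable. Then $A\to B$ iff $A$ is compatible with some norm-1 parent of $B$. If $A$ is also broadcastable, then $(A,B)$ is one-side broadcastable iff some norm-1 parent of $A$ is compatible with some norm-1 parent of $B$.
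\end{theorem}

\begin{proof}
Sufficiency is Lemma \ref{lem:basic}(b). For necessity we first prove the following claim: if $\Theta$ is a channel and $\Theta^*$ fixes all $B(y)$, then there is an observable $M$ such that $\Theta^*(M)$ is a norm-1 parent of $B$.

By Proposition \ref{prop:HJP}(a), $B(y)=\sum_\lambda p(y|\lambda)H(\lambda)$ for a norm-1 observable $H$, with associated vectors $\psi_\lambda$. Applying $\Theta^*$ gives
\begin{equation}\label{eq:harm}
B(y)=\sum_\lambda p(y|\lambda)\,\Theta^*(H(\lambda)).
\end{equation}
The numbers $S_{\mu\lambda}=\braket{\psi_\mu|\Theta^*(H(\lambda))|\psi_\mu}$ are the transition probabilities of a finite Markov chain. Taking the expectation of Eq.~\eqref{eq:harm} in $\psi_\mu$ gives $p(y|\mu)=\sum_\lambda S_{\mu\lambda}p(y|\lambda)$, so $p(y|\cdot)$ is harmonic for this chain.

For each closed communicating class $c$, let $h_c(\lambda)$ be the probability that the chain started at $\lambda$ ends in $c$. The functions $h_c$ are harmonic, they sum to one, and $h_c=1$ on $c$. A harmonic function of a finite chain is constant on each closed class, and it is the combination of the $h_c$ with these constants as coefficients. Hence $p(y|\lambda)=\sum_cp(y|c)h_c(\lambda)$, where $p(y|c)$ is the value on $c$.

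Put $M(c)=\sum_\lambda h_c(\lambda)H(\lambda)$. Then Eq.~\eqref{eq:harm} reads $B(y)=\sum_cp(y|c)\Theta^*(M(c))$. For $\mu\in c$ we have $\braket{\psi_\mu|\Theta^*(M(c))|\psi_\mu}=h_c(\mu)=1$, so $\Theta^*(M)$ is norm-1. This proves the claim.

If the instrument $\cI$ realizes $A\to B$, apply the claim to its total channel. Then $\cI_x^*(M(c))$ is a joint observable of $A$ and a norm-1 parent of $B$. If $\Lambda$ one-side broadcasts $(A,B)$, apply the claim to its two marginal channels, obtaining $M_A$ and $M_B$. Then $\Lambda^*(M_A(c)\otimes M_B(c'))$ is a joint observable of two norm-1 parents.
\end{proof}

As a consequence, the number of outcomes in Theorem \ref{th:hesse} cannot be lowered for either observable.

\begin{corollary}\label{cor:outcomes}
Let $(A,B)$ be mutually nondisturbing and extreme in $\cO_{\rm comp}$. If $A$ is broadcastable, in particular if it is binary, then the pair is one-side broadcastable.
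\end{corollary}

\begin{proof}
By Theorem \ref{th:parents}, $B$ is compatible with a norm-1 parent $H$ of $A$. The observable $A$ is a mixture of deterministic post-processings of $H$, each compatible with $B$. By extremality $A$ equals one of them, so every nonzero $A(x)$ has a unit eigenvector $\phi_x$ with eigenvalue $1$. If $\cI$ realizes $A\to B$, then $\Lambda(\rho)=\sum_{x:A(x)\neq0}\pj{\phi_x}\otimes\cI_x(\rho)$ one-side broadcasts the pair.
\end{proof}

We finally turn to arbitrary qutrit observables. In what follows, a fraction with zero denominator is read as zero. Positivity of the effects forces its numerator to vanish as well.

\begin{theorem}[Nondisturbance for qutrits]\label{th:qutritND}
Let $d=3$. Then $A\to B$ iff at least one of the following holds.
\begin{itemize}
\item[(N1)] $A$ and $B$ commute.
\item[(N2)] $\dim B=2$, and in some orthonormal basis $\hat B(1)=\diag(1,0,t)$ with $0<t<1$ and
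\begin{equation}\label{eq:N2}
A(x)=\begin{pmatrix}p_x&0&v_x\\0&q_x&w_x\\\bar v_x&\bar w_x&r_x\end{pmatrix},\qquad
\sum_x\frac{|v_x|^2}{p_x}\leq t,\qquad\sum_x\frac{|w_x|^2}{q_x}\leq1-t.
\end{equation}
\item[(N3)] $\dim B\geq3$, and there are a unit vector $e$, vectors $\xi_x\perp e$ and a state $\sigma$ supported in $e^\perp$ such that, with $P=\Id-\pj e$,
\begin{gather}
B(y)=PB(y)P+\tr[\sigma B(y)]\pj e,\label{eq:N3B}\\
A(x)=a_xP+\kb{\xi_x}{e}+\kb{e}{\xi_x}+c_x\pj e,\qquad\sum_x\frac{\pj{\xi_x}}{a_x}\leq\sigma.\label{eq:N3A}
\end{gather}
\end{itemize}
\end{theorem}

\begin{proof}
Condition (N1) is sufficient by Proposition \ref{prop:HW}(b), and it always holds if $\dim B=1$.

\emph{The case $\dim B=2$.} Here $A\to B$ iff $A\sim\hat B$. If $\hat B(1)$ is a projection, this is equivalent to (N1). Otherwise $\hat B(1)=\diag(1,0,t)$ with $0<t<1$. For a joint observable $G$, the effect $G(x,1)$ is supported on the first and third basis vectors, and $G(x,0)$ on the second and third. So $A(x)$ must have the form shown in Eq.~\eqref{eq:N2}, and on their supports
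\begin{equation}
G(x,1)=\begin{pmatrix}p_x&v_x\\\bar v_x&z_x\end{pmatrix},\qquad
G(x,0)=\begin{pmatrix}q_x&w_x\\\bar w_x&r_x-z_x\end{pmatrix}.
\end{equation}
These operators form a joint observable iff $\sum_xz_x=1\cdot t$ and $|v_x|^2/p_x\leq z_x\leq r_x-|w_x|^2/q_x$ for all $x$. Each of these intervals is nonempty because $A(x)\geq0$. Since $\sum_xr_x=1$, suitable $z_x$ exist iff the two inequalities in Eq.~\eqref{eq:N2} hold.

\emph{Necessity of (N3).} Let $\dim B\geq3$. Suppose that $A$ and $B$ do not commute and that $\cI$ realizes $A\to B$, with total channel $\Theta$. As in Ref.~\cite{Lindblad}, consider the channel $\Pi=\lim_n\frac1n\sum_{k=1}^n\Theta^k$. It satisfies $\Pi\circ\Theta=\Pi\circ\Pi=\Pi$, and $\Pi^*$ fixes $B$. Replacing $\cI_x$ by $\Pi\circ\cI_x$, we may assume that the total channel is $\Pi$.

Let $P$ be the support projection of the invariant state $\Pi(\Id)/3$. Every output of $\Pi$ is supported in $P\cH$. By Proposition \ref{prop:HW}(c), $P\neq\Id$. The linear map $\Pi$ has rank at least $\dim B\geq3$, so $P$ has rank two. Write $P=\Id-\pj e$.

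The restriction of $\Pi$ to $\cL(P\cH)$ is a qubit channel with an invariant state of full rank. It fixes the range of $\Pi$, which has dimension at least three. The fixed points of its dual have the same dimension and form a $*$-algebra, so they fill $\cL(P\cH)$. The restriction is thus the identity channel. Every Kraus operator of $\cI_x$ therefore has the form
\begin{equation}
L_{xi}=\lambda_{xi}P+\kb{k_{xi}}{e},\qquad k_{xi}\perp e.
\end{equation}
It follows that $A(x)=\sum_iL_{xi}^\dagger L_{xi}$ has the form in Eq.~\eqref{eq:N3A}, with $a_x=\sum_i|\lambda_{xi}|^2$, $\xi_x=\sum_i\bar\lambda_{xi}k_{xi}$ and $c_x=\sum_i\|k_{xi}\|^2$. Normalization of $A$ gives $\sum_xa_x=\sum_xc_x=1$ and $\sum_x\xi_x=0$. So $\sigma=\sum_{x,i}\pj{k_{xi}}$ is a state, and $B(y)=\Pi^*(B(y))$ is Eq.~\eqref{eq:N3B}. The Cauchy--Schwarz inequality gives $\pj{\xi_x}\leq a_x\sum_i\pj{k_{xi}}$, which yields the inequality in Eq.~\eqref{eq:N3A}.

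\emph{Sufficiency of (N3).} Since $A(x)\geq0$, the numbers $\varepsilon_x=c_x-\|\xi_x\|^2/a_x$ are nonnegative. The operator $\eta=\sigma-\sum_x\pj{\xi_x}/a_x$ is positive and has trace $\sum_x\varepsilon_x$. Define
\begin{equation}
\cI_x(\rho)=L_x\rho L_x^\dagger+\varepsilon_x\braket{e|\rho|e}\frac{\eta}{\tr\eta},\qquad
L_x=\sqrt{a_x}\,P+\frac{\kb{\xi_x}{e}}{\sqrt{a_x}}.
\end{equation}
This instrument implements $A$. Its total channel is $\rho\mapsto P\rho P+\braket{e|\rho|e}\sigma$, whose dual fixes $B$ by Eq.~\eqref{eq:N3B}.
\end{proof}

Applied to both orders of a pair, Theorem \ref{th:qutritND} describes $\cO_{\rm nondist}$ and $\cO_{\rm mut}$. Our last theorem describes the other two layers. It also shows that for qutrits every pair separating $\cO_{\rm mut}$ from $\cO_{\text{1-side}}$ has the block structure used in Theorem \ref{th:degree}. Part (c) is a direct consequence of Proposition \ref{prop:HJP}(a) (compare Ref.~\cite{Jokinen}) and is included to complete the list.

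\begin{theorem}[Broadcasting for qutrits]\label{th:qutritB}
Let $d=3$.

(a) The pair $(A,B)$ is one-side broadcastable iff at least one of the following holds.
\begin{itemize}
\item[(S1)] $A$ and $B$ commute.
\item[(S2)] $\dim A=\dim B=2$ and $\hat A\sim\hat B$.
\item[(S3)] There is an orthonormal basis $e,f,g$ with $A(x)f=\braket{g|A(x)|g}f$ and $B(y)e=\braket{g|B(y)|g}e$ for all $x,y$.
\end{itemize}

(b) A mutually nondisturbing pair fails to be one-side broadcastable iff $\dim A=\dim B=2$ and, after relabelling the outcomes of the sharpenings,
\begin{equation}\label{eq:gap}
\hat A(1)=\pj e+t\pj\psi,\qquad\hat B(1)=\pj e+u\pj\phi,\qquad(1-t)(1-u)<tu|\braket{\psi|\phi}|^2.
\end{equation}
Here $0<t,u<1$, and $\psi,\phi$ are linearly independent unit vectors orthogonal to the unit vector $e$.

(c) The pair is broadcastable iff all effects of $A$ and $B$ are diagonal in one orthonormal basis.
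\end{theorem}

\begin{proof}
(a) Conditions (S1) and (S2) are sufficient by Proposition \ref{prop:HJP}(b) and Corollary \ref{cor:binary}. Under (S3), define an isometry $V:\cH\to\cH\otimes\cH$ by
\begin{equation}
Vg=g\otimes g,\qquad Ve=e\otimes g,\qquad Vf=g\otimes f.
\end{equation}
The operator $V^\dagger(A(x)\otimes\Id)V$ has the same compression to $\spn\{e,g\}$ as $A(x)$, and it has $f$ as an eigenvector with eigenvalue $\braket{g|A(x)|g}$. So it equals $A(x)$. In the same way $V^\dagger(\Id\otimes B(y))V=B(y)$.

For necessity we prove more: a noncommuting, mutually nondisturbing pair satisfies (S3) unless $\dim A=\dim B=2$. Corollary \ref{cor:binary} then completes (a). Both dimensions are at least two, and by symmetry we may assume $\dim B\geq3$. Then (N3) holds, and some $\xi_x$ is nonzero because the pair does not commute.

First let $\dim A=2$. Then $\hat A(1)=aP+\kb{\xi}{e}+\kb{e}{\xi}+c\pj e$ with $0\neq\xi\perp e$. Put $g=\xi/\|\xi\|$ and complete $e,g$ to an orthonormal basis with $f$. We have $\hat A(1)f=af$ and $a=\braket{g|\hat A(1)|g}$, which gives the condition on $A$ in (S3). The block of $\hat A(1)$ on $\spn\{e,g\}$ is not diagonal, so its two eigenvalues lie strictly on either side of $a$. The eigenvectors $\alpha_1,\alpha_0$ for the eigenvalues $1,0$ thus belong to $\spn\{e,g\}$, and neither is orthogonal to $g$. Since $B\to A$ and $e$ is an eigenvector of $B(y)$, Eq.~\eqref{eq:corner} gives
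\begin{equation}
0=\braket{\alpha_1|B(y)|\alpha_0}=\braket{\alpha_1|g}\braket{g|\alpha_0}\big(\braket{g|B(y)|g}-\braket{e|B(y)|e}\big).
\end{equation}
This is the condition on $B$ in (S3).

Now let $\dim A\geq3$. Condition (N3) for $B\to A$ provides a unit vector $f$ that is an eigenvector of every $A(x)$, say with eigenvalue $\mu_x$, such that the compression of every $B(y)$ to $f^\perp$ is scalar. Suppose that $f$ is proportional to $e+h$ with $h\perp e$. The eigenvalue equation gives $\xi_x=(\mu_x-a_x)h$ and $c_x=\mu_x-(\mu_x-a_x)\|h\|^2$, so
\begin{equation}
A(x)=a_x\Id+(\mu_x-a_x)\big(\kb he+\kb eh+(1-\|h\|^2)\pj e\big).
\end{equation}
This contradicts $\dim A\geq3$. Hence $f\perp e$. Complete $e,f$ to an orthonormal basis with $g$. The compressions of $A(x)$ to $\spn\{f,g\}$ and of $B(y)$ to $\spn\{e,g\}$ are scalar, and (S3) follows.

(b) Let the pair be mutually nondisturbing but not one-side broadcastable. By the proof of (a), it does not commute and $\dim A=\dim B=2$. By Corollary \ref{cor:binary} and Proposition \ref{prop:HW}(a), neither $\hat A(1)$ nor $\hat B(1)$ is a projection. Using Eq.~\eqref{eq:corner} for $B\to A$, we can write
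\begin{equation}
\hat A(1)=\diag(1,0,t),\qquad\hat B(1)=\begin{pmatrix}p&0&v\\0&q&w\\\bar v&\bar w&r\end{pmatrix},\qquad0<t<1.
\end{equation}
Suppose that $0<p,q<1$. Both $\hat B(1)$ and $\Id-\hat B(1)$ are singular, so
\begin{equation}\label{eq:schur}
r=\frac{|v|^2}p+\frac{|w|^2}q,\qquad1-r=\frac{|v|^2}{1-p}+\frac{|w|^2}{1-q}.
\end{equation}
Their kernels are spanned by $\beta_0\propto(-v/p,-w/q,1)$ and $\beta_1\propto(v/(1-p),w/(1-q),1)$. Equation \eqref{eq:corner} for $A\to B$ gives $\braket{\beta_1|\hat A(1)|\beta_0}=0$, which is the first of the identities
\begin{equation}
\frac{|v|^2}p+\frac{|v|^2}{1-p}=t,\qquad\frac{|w|^2}q+\frac{|w|^2}{1-q}=1-t.
\end{equation}
The second follows by adding the two equations in \eqref{eq:schur}. Together they verify (N2) for $\hat B\to\hat A$. Hence $\hat A\sim\hat B$ and the pair is one-side broadcastable, a contradiction.

So $p$ or $q$ equals $0$ or $1$. After relabelling, $\hat A(1)$ and $\hat B(1)$ have a common eigenvector $e$ with eigenvalue $1$. They then have the form shown in Eq.~\eqref{eq:gap}, and $\psi,\phi$ are independent because the pair does not commute. For any two effects of this form, Eq.~\eqref{eq:range} forces $G(1,1)=0$ on the block $e^\perp$. Thus $\hat A\sim\hat B$ iff $\Id-t\pj\psi-u\pj\phi\geq0$ on $e^\perp$. This operator has positive trace and determinant $(1-t)(1-u)-tu|\braket{\psi|\phi}|^2$. With Corollary \ref{cor:binary}, this proves both directions of (b).

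(c) A norm-1 qutrit observable either has at most two outcomes or consists of three rank-one projections. In both cases it is diagonal in some orthonormal basis. Conversely, the measurement in a basis is a norm-1 parent of every observable diagonal in it. Now apply Proposition \ref{prop:HJP}(a).
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that the collapse of the layers of classicality is special to qubits. In particular: (i) the five layers are distinct for every $d\geq3$ and all outcome sets, (ii) in exactly these dimensions the two nondisturbance layers have a nontrivial degree, which fills the two undecided entries of the table in Ref.~\cite{Mitra}, (iii) the layers stronger than compatibility are closed and nonconvex in every dimension, and all five layers can be told apart by linear witnesses once $d\geq7$ and there are three outcomes, (iv) norm-1 parents decide the layer of any two individually broadcastable observables. We have also extended the qubit characterization of Ref.~\cite{Hei} to qutrits.

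Several questions remain. Firstly, we have not decided whether $\cO_{\text{1-side}}$ and $\cO_{\rm mut}$ have the same convex hull when $3\leq d\leq6$, or when one observable is binary. By Corollary \ref{cor:outcomes} and Theorem \ref{th:qutritB}(b), extreme compatible pairs cannot separate them in the binary case or for qutrits. Secondly, for $d\geq4$ we have no explicit criterion for observables that are not individually broadcastable. Thirdly, Corollary \ref{cor:hull} only asserts that witnesses exist. It would be useful to find optimal ones and to interpret them as information processing tasks.

\begin{thebibliography}{99}

\bibitem{review} O. G\"uhne, E. Haapasalo, T. Kraft, J.-P. Pellonp\"a\"a, and R. Uola, \emph{Incompatible measurements in quantum information science}, Rev. Mod. Phys. \textbf{95}, 011003 (2023).

\bibitem{HW} T. Heinosaari and M. M. Wolf, \emph{Nondisturbing quantum measurements}, J. Math. Phys. \textbf{51}, 092201 (2010).

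\bibitem{UVB} R. Uola, G. Vitagliano, and C. Budroni, \emph{Leggett-Garg macrorealism and the quantum nondisturbance conditions}, arXiv:1812.02346.

\bibitem{Barnum} H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa, and B. Schumacher, \emph{Noncommuting mixed states cannot be broadcast}, Phys. Rev. Lett. \textbf{76}, 2818 (1996).

\bibitem{Jokinen} P. Jokinen, M. Weilenmann, M. Pl\'avala, J.-P. Pellonp\"a\"a, J. Kiukas, and R. Uola, \emph{No-broadcasting characterizes operational contextuality}, Phys. Rev. Lett. \textbf{133}, 240201 (2024).

\bibitem{Hei} T. Heinosaari, \emph{Simultaneous measurement of two quantum observables: Compatibility, broadcasting, and in-between}, Phys. Rev. A \textbf{93}, 042118 (2016).

\bibitem{Mitra} A. Mitra, \emph{Layers of classicality in the compatibility of measurements}, arXiv:2101.05752.

\bibitem{HJP} T. Heinosaari, A. Jen\v{c}ov\'a, and M. Pl\'avala, \emph{Dispensing of quantum information beyond no-broadcasting theorem -- is it possible to broadcast anything genuinely quantum?}, arXiv:2208.10341.

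\bibitem{Cobucci} G. Cobucci, A. Bernal, R. Uola, and A. Tavakoli, \emph{Simulating quantum measurements without superposition devices}, arXiv:2602.17462.

\bibitem{DLP} G. M. D'Ariano, P. Lo Presti, and P. Perinotti, \emph{Classical randomness in quantum measurements}, J. Phys. A \textbf{38}, 5979 (2005).

\bibitem{GT} L. Guerini and M. Terra Cunha, \emph{Uniqueness of the joint measurement and the structure of the set of compatible quantum measurements}, J. Math. Phys. \textbf{59}, 042106 (2018).

\bibitem{CCT} C. Carmeli, G. Cassinelli, and A. Toigo, \emph{Constructing extremal compatible quantum observables by means of two mutually unbiased bases}, arXiv:1904.09451.

\bibitem{Lindblad} G. Lindblad, \emph{A general no-cloning theorem}, Lett. Math. Phys. \textbf{47}, 189 (1999).

\end{thebibliography}

\end{document}
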